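# Closed-loop design for scalable global consensus with bounded inputs and no communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear system can be globally stabilized by bounded output feedback exactly when it is stabilizable, detectable, and has no exponentially unstable mode. This paper shows that the same conditions characterize global consensus under minimal information. For every such agent model and every input bound, we construct one protocol that achieves exponential consensus from all initial states, for any number of agents, and on every uniformly connected directed network that switches with a dwell time. Each agent measures only a weighted sum of relative outputs. It sends no messages, knows nothing about the network, and shares no clock. Earlier global designs for this class of agents require communication, even on fixed graphs. Our design resembles serial consensus: the closed loop is shaped as a series of first-order consensus systems, of which only one uses the network. A local switching rule then finds suitable time scales, although the agents need never agree on them.

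## I. Introduction

Vehicle formations, robot teams and oscillator networks are often coordinated through relative measurements. For single integrators this is well understood: the first-order consensus protocol converges on every uniformly connected directed network, without tuning [1]. The result extends to linear agents without exponentially unstable modes, provided that they measure their absolute outputs, exchange controller states, and have unlimited actuation [2]. In this work we remove all three provisions.

We consider identical agents with bounded inputs,
$$\dot x_i=Ax_i+Bu_i,\qquad y_i=Cx_i,\qquad |u_i|\le \bar u, \tag{1}$$
where agent $i$ has access only to the signal
$$\zeta_i(t)=\sum_{j=1}^N w_{ij}(t)\big(y_j(t)-y_i(t)\big). \tag{2}$$
For a single system, the conditions for global stabilization by bounded feedback are classical [3], [4]. At least three difficulties stand in the way of a network counterpart. First, saturated linear feedback fails already for one triple integrator [5]. Second, conventional high-order protocols with fixed gains can lose stability as the network grows [6]. Third, $\zeta_i$ depends on unknown weights and on the neighbors' unknown inputs, so a standard observer cannot be used.

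Global consensus with bounded inputs and no communication has been obtained for special agents. These include single integrators on directed graphs [7], and neutrally stable agents and double integrators on undirected or detailed-balanced graphs [8]. For general agents, low-gain feedback gives semi-global results [9]. The global results use fixed graphs and an additional communication layer: multi-hop relaying in [10], and exchange of controller variables in the network-independent designs [11], [12].

Communication has been avoided when the inputs are unconstrained and the graph is fixed. The design in [13] uses spectral information about the graph, and [14] removes this need through time-varying gains. The recent adaptive communication-free protocol in [15] tolerates disturbances, but requires minimum-phase agents of relative degree one. To our knowledge, it has remained open whether the conditions of [3], [4] suffice for global consensus from (2) alone, even on a fixed directed graph.

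We settle this question using a closed-loop design that resembles that of Hansson and Tegling [16]. Their *serial consensus* system, $(sI+L_2)(sI+L_1)X=U_{\rm ref}$, inherits stability and maximum-norm bounds from its first-order factors. In [17] they extend it to saturated and time-varying factors for integrator agents. In general, however, the product $L_2L_1$ requires messages or two-hop measurements. We let only one factor involve the network. For a chain of $r$ integrators and a fixed Laplacian $L$, our target closed loop has the factors
$$(s+\theta g)^{r-1}\,(sI+gL)\,(s+g/\theta)^{r},$$
where $g$ and $\theta$ are small. We realize this target up to a mismatch that is absorbed by the contraction of the factors, also when $L$ switches.

This yields a list of controllers in which all sufficiently late members work for a given network and initial state. Each agent moves down the list on its own. The resulting protocol achieves global exponential consensus whenever any protocol can achieve consensus in this setting. The cost is that the guaranteed rate depends on the network and the initial disagreement, and may be very slow.

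We use the low-gain principle [13], [18], a local compensator from [2], switching through a preordered list of controllers [19], [20], and the minmod limiter from shock-capturing schemes [21].

Section II describes the problem and the serial design, together with its key properties. Section III contains the protocol and the main theorem. Implementation and examples follow in Sections IV and V, and Section VI concludes.

## II. Problem Setup

### A. Definitions and network model

We write $|\cdot|$ for the maximum norm of a real or complex vector, and for the induced matrix norm. The disagreement of a stacked vector $a=(a_1,\dots,a_N)$ is
$$\operatorname{osc}a=\max_{i,j}|a_i-a_j|\le 2|a|.$$
For a signal on an interval $[0,t^*]$ and $\beta\ge0$, let
$$\|v\|_{\infty,\beta}=\operatorname*{ess\,sup}_{0\le t\le t^*}e^{\beta t}|v(t)|,\qquad \|v\|_{1,\beta}=\int_0^{t^*}e^{\beta t}|v(t)|\,dt .$$
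No constant below depends on $t^*$.

The weights satisfy $0\le w_{ij}(t)\le\bar w$, and $L(t)$ is their graph Laplacian. Laplacians act across agents, while matrices such as $C$ act on each agent separately. Thus $\zeta=-Ly$ and $|La|\le N\bar w\operatorname{osc}a$.

**Assumption 1 (Uniformly connected switching network).** There are $\tau_d,T,\delta>0$ such that

i) $L$ is constant on each interval $[s_l,s_{l+1})$, where $s_0=0$ and $s_{l+1}-s_l\ge\tau_d$;

ii) for every $t\ge0$, the graph that has an edge from $j$ to $i$ whenever $\int_t^{t+T}w_{ij}\ge\delta$ has a root, that is, a vertex with a path to every other vertex.

The graph may be disconnected at every instant. Fixed graphs with a spanning tree are included. So are leader–follower networks, a leader being an agent that measures nobody.

### B. Agent model

The agents are given by (1), with $x_i\in\mathbb R^n$. The relevant condition is the one from [3], [4].

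**Assumption 2.** The pair $(A,B)$ is stabilizable, $(C,A)$ is detectable, and no eigenvalue of $A$ has positive real part.

If $A$ is Hurwitz, then $u_i=0$ solves the problem, so we exclude this case. Fix $F$ such that $A+BF$ is Hurwitz. Fix also Jordan chains $b_{\alpha,1},\dots,b_{\alpha,r_\alpha}$, $\alpha=1,\dots,m$, that form a basis for the generalized eigenspaces on the imaginary axis:
$$Ab_{\alpha,k}=\lambda_\alpha b_{\alpha,k}+b_{\alpha,k-1},\qquad b_{\alpha,0}=0,\qquad \operatorname{Re}\lambda_\alpha=0 .$$
The chains for the eigenvalue $0$ are chosen real, and the others in conjugate pairs. Let $V$ have the columns $b_{\alpha,1}$, let $U$ have the columns $b_{\alpha,r_\alpha}$, and let $\Omega=\operatorname{diag}(\lambda_\alpha)$. Then $AV=V\Omega$.

### C. Control structure

**Definition 1 (Communication-free protocol).** A communication-free protocol is a causal map from $\zeta_i$ to $u_i$, with $|u_i|\le\bar u$, for which the closed loop is well posed. It is the same for all agents and depends only on $(A,B,C,\bar u)$. Agent $i$ starts it at an arbitrary time $t_i\ge0$ and applies $u_i=0$ before then.

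In particular, the agents do not know $N$, their own weights, the switching times, or any constant in Assumption 1.

### D. Serial consensus without message passing

We first define a family of controllers $\mathcal K_{\theta,\kappa}$, with $\theta\in(0,\tfrac12]$ and $\kappa\in(0,1]$, disregarding the input bound. Each has three parts. All filters start at rest, and $\zeta_i$ is taken to be zero at negative times.

The first part is an estimator. Let
$$Y(\tau)=CVe^{-\Omega\tau},\qquad G_l=\int_{(l-1)\theta}^{l\theta}Y(\tau)^*Y(\tau)\,d\tau,\qquad l=1,2 .$$
The matrices $G_l$ are invertible. Indeed, if $Y(\tau)a=Ce^{-A\tau}Va$ vanishes on an interval, then $Va$ is unobservable. By detectability it lies in the stable subspace of $A$, so $a=0$. We set
$$z_i^{(l)}(t)=G_l^{-1}\int_{(l-1)\theta}^{l\theta}Y(\tau)^*\zeta_i(t-\tau)\,d\tau,\qquad z_i=\operatorname{mm}\big(z_i^{(1)},z_i^{(2)}\big). \tag{3}$$
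Here $\operatorname{mm}(a,b)$ is the median of $a$, $b$ and $0$, applied separately to the real and imaginary part of each entry. This map is odd and globally Lipschitz, and
$$\operatorname{mm}(a,a)=a,\qquad |\operatorname{mm}(a,b)|\le\min\{|a|,|b|\}. \tag{4}$$
It limits the effect of a window in which the graph has switched.

The second part is one lead–lag filter per Jordan chain:
$$f_{i,\alpha}=\kappa\,H_{r_\alpha}\!\Big(\frac{s-\lambda_\alpha}{g_\alpha}\Big)z_{i,\alpha},\qquad H_r(s)=\frac{(s+\theta)^{r-1}}{(1+\theta s)^r},\qquad g_\alpha=\kappa^{1/r_\alpha}. \tag{5}$$

The third part is the compensator
$$\dot\eta_i=(A+BF)\eta_i+Uf_i,\qquad \mathcal K_{\theta,\kappa}[\zeta_i]=-F\eta_i . \tag{6}$$
Conjugate chains carry conjugate signals, so $Uf_i$ is real. In contrast to [2], the state $\eta_i$ is not transmitted.

The reason for these choices is seen in the closed loop. With $u_i=-F\eta_i$, the variable $\xi=x+\eta$ obeys $\dot\xi=A\xi+Uf$. Fix a chain, drop the index $\alpha$, and write $\sigma=\frac{d}{dt}-\lambda$. Let $p$ be the coordinate of $\xi$ along the eigenvector $b_1$. As shown in the Appendix, a change of coordinates brings the chain and its filter to the *serial form*
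$$\begin{aligned}
\sigma q&=gz+\theta g\,h,\\
\sigma\phi_k&=\theta g\,(\phi_{k-1}-\phi_k), && k=1,\dots,r-1,\\
\sigma\psi_k&=(g/\theta)(\psi_{k-1}-\psi_k), && k=1,\dots,r,
\end{aligned} \tag{7}$$
where $\phi_0=\psi_0=q$, $p=\psi_r$, and
$$h=\sum_{k=1}^{r-1}(-1)^{k-1}\binom{r-1}{k}(\phi_{k-1}-\phi_k).$$

The estimator is built so that $z$ approximates $-Lq$. If this were exact and the term $\theta gh$ were absent, then $q$ would follow first-order consensus over the network, in a rotating frame. It would be followed in series by a slow and a fast chain of first-order systems inside each agent. The next theorem shows that the actual loop retains the stability of this ideal one.

**Theorem 1.** *Under Assumption 2 there are functions $\Gamma(\theta)\ge1$ and $\bar\kappa(\theta)\in(0,1]$, independent of the network, such that for $\kappa\le\bar\kappa(\theta)$ the controller $\mathcal K=\mathcal K_{\theta,\kappa}$ has the following properties.*

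*i) $\mathcal K[0]=0$, and for $\rho\in\{1,\infty\}$ and $0\le\beta\le\theta\kappa/2$,*
$$\|\mathcal K[\zeta]-\mathcal K[\zeta']\|_{\rho,\beta}\le\Gamma(\theta)\,\kappa\,\|\zeta-\zeta'\|_{\rho,\beta}.$$

*ii) For every network satisfying Assumption 1 there is $\bar\theta>0$ with the following property. If $\theta\le\bar\theta$, $\beta=\theta\kappa/2$, and $u_i=\mathcal K[\zeta_i]+v_i$ on $[0,t^*]$ for all $i$, then*
$$e^{\beta t}\operatorname{osc}x(t)\le\Gamma(\theta)\,\kappa^{-1+1/n}\big(\operatorname{osc}x(0)+\|v\|_{1,\beta}\big),\qquad 0\le t\le t^*.$$

The proof is given in the Appendix. The two exponents are what make bounded inputs possible. The controller gain is of order $\kappa$ and the overshoot is at most of order $\kappa^{-1+1/n}$, so their product vanishes with $\kappa$.

### E. Performance criterion

**Definition 2 (Scalable global consensus).** A protocol achieves scalable global consensus if $\operatorname{osc}x(t)\to0$ for every $N$, every network satisfying Assumption 1, all initial states $x_i(0)$, and all starting times $t_i$.

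Scalability here means that one protocol serves all networks. We do not require transient bounds that are uniform in $N$.

## III. Main Results

We now fix a list of controllers. Let $\kappa_0=1$, and for $k\ge1$ let $\theta_k=1/(k+1)$, $\Gamma_k=\Gamma(\theta_k)$, and
$$\kappa_k=\min\left\{\bar\kappa(\theta_k),\ \Big(\frac{\min\{1,\bar u\}\,\theta_k\,\kappa_{k-1}^2}{5\Gamma_k}\Big)^{2n}\right\},\qquad \beta_k=\frac{\theta_k\kappa_k}{2}. \tag{8}$$
Write $\mathcal K_k=\mathcal K_{\theta_k,\kappa_k}$. It follows from (8) that
$$\Gamma_k\kappa_k\le1,\qquad \kappa_k\le\kappa_{k-1}/2,\qquad \beta_{k+1}\le\beta_k/2 . \tag{9}$$

**Definition 3 (Switched serial protocol).** Agent $i$ enters level $1$ at time $T_{i,1}=t_i$. On entering level $k$ at time $T_{i,k}$, it starts $\mathcal K_k$ from rest and applies
$$u_i=\operatorname{sat}\big(\mathcal K_k[\zeta_i\mathbf 1_{[T_{i,k},\infty)}]\big),$$
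where $\operatorname{sat}$ clips each entry to $[-\bar u,\bar u]$. It enters level $k+1$ at the first time $t$ for which
$$\int_{T_{i,k}}^{t}e^{\beta_k(s-t_i)/2}\,|\zeta_i(s)|\,ds=\kappa_k^{-2}. \tag{10}$$
If this never happens, $T_{i,l}=\infty$ for all $l>k$.

Different agents may remain at different levels forever, so Theorem 1 does not apply directly. However, (10) limits the total measurement that an agent receives at each level. Seen from a sufficiently high level, all activity at lower levels is therefore an integrable disturbance. This leads to our main result.

**Theorem 2.** *Let $\bar u>0$. A communication-free protocol that achieves scalable global consensus exists if and only if Assumption 2 holds.*

*In that case the switched serial protocol is one. Along each of its trajectories, every agent changes level finitely many times, and there are $M,\beta>0$ and a solution $x_*$ of $\dot x_*=Ax_*$ such that*
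$$|x_i(t)-x_*(t)|+|u_i(t)|\le Me^{-\beta t}\qquad\text{for all } i \text{ and } t\ge0 .$$

*Proof.* **Necessity.** Let $N=2$, $w_{21}=1$ and $w_{12}=0$. Then $e=x_2-x_1$ obeys $\dot e=Ae+B(u_2-u_1)$. Let $\ell^*A=\lambda\ell^*$ with $\ell\neq0$.

If $\operatorname{Re}\lambda>0$, then $\ell^*e$ diverges from large initial values, since the inputs are bounded. If $\operatorname{Re}\lambda\ge0$ and $\ell^*B=0$, then $|\ell^*e|$ cannot decrease. Finally, if $(C,A)$ is not detectable, there is $e_0$ with $Ce^{At}e_0\equiv0$ and $e^{At}e_0\not\to0$. Adding $e^{At}e_0$ to $x_2$ in a closed-loop solution gives another solution with the same measurements and inputs. The two cannot both reach consensus.

**Well-posedness.** Between level changes, the closed loop is a globally Lipschitz functional differential equation. Since the inputs are bounded, $\zeta$ is bounded on bounded time intervals. The right-hand side of (10) is at least $1$ and $\beta_k\le 1$, so level changes cannot accumulate. Hence there is a unique solution on $[0,\infty)$.

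**Convergence.** Fix a trajectory. In this proof, $c$ denotes constants that may depend on the agent model, $\bar u$, the network, the starting times and an upper bound on $\operatorname{osc}x(0)$. They do not depend on the integer $K\ge2$, which is chosen below. Put
$$\beta=\beta_K,\qquad \Lambda=\kappa_K^{-1+1/(2n)},\qquad E(t)=N\bar w|C|\,e^{\beta t}\operatorname{osc}x(t).$$
The function $E$ is continuous, and $|\zeta(t)|\le E(t)e^{-\beta t}$. For all large $K$ we have $\theta_K\le\bar\theta$ and $E(0)<\Lambda$. Suppose that
$$E(t)\le\Lambda\quad\text{on }[0,t^*]. \tag{11}$$
We show that, for large $K$, this implies $E\le\Lambda/2$ on $[0,t^*]$.

First, no agent leaves level $K$ during $[0,t^*]$. By (11) and (8), its integral in (10) is at most
$$\frac{2\Lambda}{\beta}=\frac{4\kappa_K^{1/(2n)}}{\theta_K}\,\kappa_K^{-2}\le\frac45\kappa_K^{-2}.$$

Second, no agent saturates while at level $K$. By Theorem 1 i) and (8), its command is at most
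$$\Gamma_K\kappa_K\Lambda=\Gamma_K\kappa_K^{1/(2n)}\le\bar u .$$

Third, we bound the effect of the lower levels. Set $T_{i,0}=0$ and $\zeta_i^k=\zeta_i\mathbf 1_{[T_{i,k},T_{i,k+1})}$, so that $\zeta_i=\sum_{k=0}^K\zeta_i^k$ on $[0,t^*]$. By causality and the two preceding observations, $u_i=\mathcal K_K[\zeta_i]+v_i$ with
$$v_i=\mathcal K_K[\zeta_i^K]-\mathcal K_K[\zeta_i]+\sum_{k=1}^{K-1}\mathbf 1_{[T_{i,k},T_{i,k+1})}\operatorname{sat}\big(\mathcal K_k[\zeta_i^k]\big).$$
This also holds for an agent that never reaches level $K$, since then $\zeta_i^K=0$. We have $\beta\le\beta_k$ for $k\le K$ and $|\operatorname{sat}a|\le|a|$. Theorem 1 i) and (9) therefore give
$$\|v_i\|_{1,\beta}\le2\sum_{k=0}^{K-1}\|\zeta_i^k\|_{1,\beta}.$$
The term $k=0$ is at most $c$, because it is supported on $[0,t_i]$ and all inputs are bounded. For $1\le k<K$ we have $\beta\le\beta_k/2$, so (10) gives $\|\zeta_i^k\|_{1,\beta}\le e^{t_i}\kappa_k^{-2}$. Summing over $k$ and $i$ with the help of (9) yields
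$$\operatorname{osc}x(0)+\|v\|_{1,\beta}\le c\,\kappa_{K-1}^{-2}.$$

Theorem 1 ii) and (8) now show that, on $[0,t^*]$,
$$E(t)\le c\,\Gamma_K\kappa_K^{-1+1/n}\kappa_{K-1}^{-2}=c\,\Lambda\,\frac{\Gamma_K\kappa_K^{1/(2n)}}{\kappa_{K-1}^2}\le c\,\theta_K\Lambda .$$
Fix $K$ so large that also $c\theta_K\le1/2$. By continuity, $E$ never reaches $\Lambda$, and (11) holds for every $t^*$.

Thus no agent passes level $K$, and $\operatorname{osc}x(t)=O(e^{-\beta t})$. Theorem 1 i), applied at each level, gives $|u_i(t)|\le\Lambda e^{-\beta t}$.

Finally, let $P$ be the spectral projection of $A$ for its eigenvalues on the imaginary axis. The matrix $e^{-As}P$ grows at most polynomially, so we may define
$$x_*(t)=e^{At}\Big(x_1(0)+\int_0^\infty e^{-As}PBu_1(s)\,ds\Big).$$
Then
$$x_1(t)-x_*(t)=\int_0^te^{A(t-s)}(I-P)Bu_1(s)\,ds-\int_t^\infty e^{A(t-s)}PBu_1(s)\,ds .$$
Both terms decay exponentially. The claim follows, after decreasing $\beta$ if necessary. ∎

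**Remark 1.** For a given network and given starting times, one $K$ serves all initial states with $\operatorname{osc}x(0)$ below a given bound. Moreover, before the first level change, Gronwall's inequality gives $\operatorname{osc}x(t)\le e^{ct}\operatorname{osc}x(0)$. A sufficiently small initial disagreement therefore stays small, and triggers no level change, on any prescribed finite interval. The exponential bound covers later times. Consensus is thus Lyapunov stable, although we do not claim uniformity in the initial time.

## IV. Implementation

### A. Local computations

An agent runs only one controller at a time. It stores the last $2\theta_k\le1$ time units of its own measurement for (3), at most $2n$ real filter states for (5) and (6), and the timer, integrator and counter in (10). The size of this structure does not depend on $N$. The functions $\Gamma$ and $\bar\kappa$ come from matrix norms and impulse-response integrals in the Appendix, none of which involves the network.

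A leader has $\zeta_i\equiv0$ and hence $u_i\equiv0$. In a leader–follower network, the followers therefore track the leader's free motion.

### B. Rate limits

Limits on derivatives of the input are handled by placing $d$ filters $1/(s+1)$, initially at rest, in front of each actuator. These filters are stable and have no zeros, so the extended agent still satisfies Assumption 2 by the Hautus test. For $l\le d$, the peak gain of $s^l/(s+1)^d$ is at most $2^l$. Applying Theorem 2 to the extended agent with the bound $2^{-d}\bar u$ keeps the physical input and its first $d$ derivatives within $\bar u$.

## V. Examples

### A. Vehicles with relative position measurements

**Example 1.** Let $\ddot y_i=u_i$, with desired offsets subtracted from the positions. There is one Jordan chain, with $r=2$ and $Y\equiv1$. The estimator (3) takes the minmod of two moving averages of $\zeta_i$, and (5) becomes
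$$f_i=\frac{g(s+\theta g)}{(1+\theta s/g)^2}\,z_i,\qquad g=\sqrt\kappa .$$
By Theorem 2, the formation assembles from any initial positions and velocities, under any acceleration limit, and without velocity measurements.

To see why $\theta$ decreases along the list, neglect the fast dynamics. A nonzero Laplacian eigenvalue $\nu$ then contributes the roots of $s^2+g\nu(s+\theta g)$. These are stable exactly when
$$\theta(\operatorname{Im}\nu)^2<|\nu|^2\operatorname{Re}\nu .$$
On the unit-weight directed cycle with $N\ge3$, this reads $\theta<2\tan^2(\pi/N)$, whatever the value of $g$. Thus $\theta$ counters the scale fragility described in [6], while $\kappa$ counters saturation.

### B. The role of the dwell time

**Example 2.** Part i) of Assumption 1 cannot simply be omitted. Consider three oscillators $\ddot y_i=-y_i+u_i$ and their free motion $\bar y_i(t)=\cos(t+2\pi i/3)$. At each time, order these values as $\bar y_{\rm lo}\le\bar y_{\rm mid}\le\bar y_{\rm hi}$. Let the middle agent assign the weight $\bar y_{\rm mid}-\bar y_{\rm lo}$ to the highest agent and $\bar y_{\rm hi}-\bar y_{\rm mid}$ to the lowest. All other weights are zero.

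The weights are bounded, and their integrals over any period form a complete graph, so part ii) holds. Yet $L(t)\bar y(t)\equiv0$. Adding the free motion to a closed-loop solution therefore leaves all measurements unchanged. No controller based on (2) achieves consensus from all initial states on this network.

## VI. Conclusions and directions for future work

We have shown that every linear agent that can be globally stabilized by bounded output feedback can also be brought to global consensus with bounded inputs. A single protocol does so on all uniformly connected switching directed networks, using only summed relative outputs. The serial closed loop makes this possible, since the network enters only through a first-order consensus system.

The result concerns solvability, and the parameters in (8) are very conservative. Determining the best convergence rate in terms of $N$ and $\bar u$ is a natural next problem. We have also assumed exact measurements. Persistent noise would keep triggering (10), so a robust version needs a modified switching rule. Heterogeneous agents are a further direction.

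## Appendix

We first record how the convergence rate in Moreau's theorem [1] depends on a small gain, and then prove Theorem 1.

### A. First-order consensus with a small gain

**Lemma 1.** *Let Assumption 1 hold, and let $\Phi_g$ be the transition matrix of $\dot a=-gL(t)a$. There are $c,\mu>0$, depending only on $(N,\bar w,T,\delta)$, such that*
$$\operatorname{osc}\big(\Phi_g(t,s)a\big)\le c\,e^{-\mu g(t-s)}\operatorname{osc}a$$
*for all $g\in(0,1]$, $t\ge s\ge0$ and $a\in\mathbb C^N$.*

*Proof.* Let $\nu=N\bar w$. The matrix $\nu I-L$ is nonnegative, so the Peano–Baker series gives the entrywise bound
$$\Phi_g(t,s)\ge e^{-g\nu(t-s)}\Big(I+g\int_s^t(\nu I-L(\tau))\,d\tau\Big).$$
Also $\Phi_g\mathbf 1=\mathbf 1$. Thus $\Phi_g$ is stochastic and does not increase $\operatorname{osc}$.

Call $\lceil1/g\rceil$ consecutive intervals of length $T$ a block. A block has length at most $2T/g$. Each of its intervals has a rooted graph as in Assumption 1, and one of these graphs occurs at least $2^{-N^2}/g$ times. In the transition matrix of the block, the diagonal entries and the entries for the edges of this graph are therefore at least
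$$\gamma=e^{-2\nu T}\min\{1,2^{-N^2}\delta\}.$$

Among $N^2$ consecutive blocks, some vertex $j$ is a root of the selected graph at least $N$ times. Let $S_l$ be the set of $i$ for which entry $(i,j)$ of the transition matrix over the first $l$ blocks is at least $\gamma^l$. Then $S_0=\{j\}$ and $S_{l-1}\subseteq S_l$. The inclusion is strict whenever $j$ is a root in block $l$ and $S_{l-1}$ is not yet the full vertex set.

After $N^2$ blocks, every entry in column $j$ is thus at least $\gamma^{N^2}$. Such a stochastic matrix multiplies $\operatorname{osc}$ by at most $1-\gamma^{N^2}$. The elapsed time is at most $2N^2T/g$, and iteration proves the lemma. ∎

### B. Proof of Theorem 1

The symbol $M_\theta$ denotes constants that depend only on $\theta$ and the agent data $(A,B,C,F,b_{\alpha,k})$. The symbol $c$ denotes constants that depend only on the agent data and $(N,\bar w,\tau_d,T,\delta)$. Neither depends on $\kappa$, and both may change from line to line.

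Fix $a_0\in(0,1]$ such that the eigenvalues of $A+BF$ and the stable eigenvalues of $A$ have real parts below $-a_0$. We require $\bar\kappa(\theta)\le a_0$. One more requirement is added in Step 3.

**Proof of i).** The kernels in (3) are bounded by $M_\theta$ and supported in $[0,1]$, and $\operatorname{mm}$ is Lipschitz. The map from $\zeta$ to $z$ therefore has Lipschitz constant at most $M_\theta$ in both norms.

Let $\hat h_r$ be the impulse response of $H_r$, which is strictly proper with all poles at $-1/\theta\le-2$. The filter (5) has the kernel $\kappa g e^{\lambda t}\hat h_r(gt)$. Since $\beta\le\kappa\le g$, its weighted integral is at most
$$\kappa\int_0^\infty e^{\tau}|\hat h_r(\tau)|\,d\tau\le M_\theta\kappa .$$
The kernel of (6) has a bounded weighted integral, since $\beta\le a_0$. Young's inequality proves i), and also gives
$$\|f\|_{\infty,\beta}+\|\eta\|_{\infty,\beta}\le M_\theta\,\kappa\,\|z\|_{\infty,\beta}. \tag{12}$$

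**Proof of ii).** Put $\varepsilon=\kappa^{1/n}$. For every chain,
$$\kappa\le g\le\varepsilon\le1,\qquad g^{1-r}=g/\kappa\le\varepsilon/\kappa .$$
Define
$$[a]=\sup_{0\le t\le t^*}e^{\beta t}\operatorname{osc}a(t),\qquad \Delta=\frac{\varepsilon}{\kappa}\big(\operatorname{osc}x(0)+\|v\|_{1,\beta}\big).$$
We must show that $[x]\le M_\theta\Delta$.

*Step 1: The serial form.* We have $\dot\xi=A\xi+Uf+Bv$ and $\xi(0)=x(0)$. Write $\xi=\xi^s+\sum_{\alpha,k}\xi_{\alpha,k}b_{\alpha,k}$, with $\xi^s$ in the stable subspace. The signal $f$ does not act on $\xi^s$, so $[\xi^s]\le M_\theta\Delta$.

Fix a chain and let $X_k=g^{1-k}\xi_k$ for $k\le r$. When $v=0$,
$$\sigma X_k=gX_{k+1}\quad(k<r),\qquad \sigma X_r=g\,f/\kappa .$$
Append the $r$ states of the filter (5), obtained from a fixed minimal realization of $H_r$. This gives a system
$$\sigma X=g(\mathsf AX+\mathsf Bz),\qquad p=X_1,$$
where $\mathsf A$ and $\mathsf B$ depend only on $r$ and $\theta$. For $g=1$ and $\lambda=0$, its transfer function is
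$$\frac{H_r(s)}{s^r}=\frac{(s+\theta)^{r-1}}{s^r(1+\theta s)^r}.$$
There is no cancellation, so this realization of order $2r$ is minimal.

Now consider (7) with $g=1$ and $\lambda=0$. There $\phi_k=\big(\frac{\theta}{s+\theta}\big)^kq$ and $\theta(\phi_{k-1}-\phi_k)=s\phi_k$. By the binomial theorem, the first equation becomes
$$s\Big(1-\frac{\theta}{s+\theta}\Big)^{r-1}q=z .$$
Together with $p=(1+\theta s)^{-r}q$, this gives the same transfer function, again with $2r$ states. The two realizations are therefore related by a similarity that depends only on $r$ and $\theta$. The same similarity applies for all $g$ and $\lambda$.

When $v\ne0$, each equation in (7) acquires an additive term, denoted generically by $\tilde v$. The scaling factors satisfy $g^{1-k}\le\varepsilon/\kappa$, and the filters start at rest. Hence $\|\tilde v\|_{1,\beta}\le M_\theta\Delta$, and every state in (7) has initial disagreement at most $M_\theta\Delta$.

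From now on, $p$, $q$, $h$ and $z$ also denote the vectors that collect these variables over all chains. Set
$$Q=[q],\qquad Z=\|z\|_{\infty,\beta},\qquad R=Q+Z .$$
These are finite, since $t^*$ is finite.

*Step 2: The local factors.* Suppose that $\sigma a=-\gamma a+b+\tilde v$ with $\gamma\ge2\beta$. Since $|e^{\lambda t}|=1$, variation of constants gives
$$[a]\le\operatorname{osc}a(0)+\frac2\gamma[b]+2\|\tilde v\|_{1,\beta}. \tag{13}$$
For the slow chain we take $\gamma=\theta g\ge2\beta$ and obtain $[\phi_k]\le2[\phi_{k-1}]+M_\theta\Delta$. Thus
$$[\phi_k]\le cQ+M_\theta\Delta,\qquad [h]\le cQ+M_\theta\Delta . \tag{14}$$

For the fast chain, let $e_k=\psi_k-q$. Then $e_0=0$ and
$$\sigma e_k=\frac g\theta(e_{k-1}-e_k)-g(z+\theta h)+\tilde v .$$
By (13), $[e_k]\le2[e_{k-1}]+2\theta(2Z+\theta[h])+M_\theta\Delta$. Hence $[e_k]\le c\theta R+M_\theta\Delta$ for all $k$, and in particular
$$[p-q]\le c\,\theta R+M_\theta\Delta . \tag{15}$$

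No constant so far depends on the network. Undoing the similarity therefore gives $[X]\le M_\theta(R+\Delta)$. Since $\xi_k=g^{k-1}X_k$,
$$[p]\le M_\theta(R+\Delta),\qquad [\xi_{\alpha,k}]\le M_\theta\,\varepsilon\,(R+\Delta)\quad(k\ge2). \tag{16}$$

*Step 3: The estimator.* The output is $y=CVp+d$, where
$$d=C\Big(\xi^s+\sum_{\alpha}\sum_{k\ge2}\xi_{\alpha,k}b_{\alpha,k}-\eta\Big).$$
By (12) and (16), $[d]\le M_\theta(\varepsilon R+\Delta)$.

Apart from a component of $Bv$, entry $\alpha$ of $\dot p-\Omega p$ equals $\xi_{\alpha,2}$ if $r_\alpha\ge2$, and $f_\alpha$ if $r_\alpha=1$. Integrating over $[t-\tau,t]$ and using (12) and (16) again gives
$$\operatorname{osc}\big(y(t-\tau)-Y(\tau)p(t)\big)\le M_\theta(\varepsilon R+\Delta)e^{-\beta t},\qquad 0\le\tau\le\min\{t,2\theta\}. \tag{17}$$

Extend $L$ by zero to negative times. Suppose that $L$ equals a constant $L'$ almost everywhere on the window $[t-l\theta,\,t-(l-1)\theta]$. Inserting $\zeta=-L'y$ and (17) into (3) yields
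$$|z^{(l)}(t)+L'p(t)|\le N\bar w\,M_\theta(\varepsilon R+\Delta)e^{-\beta t}.$$
If the window reaches into negative times, then $L'=0$ and this bound is trivial.

We now choose $\bar\kappa(\theta)$ so small that $M_\theta\varepsilon\le\theta$ for this particular $M_\theta$. This choice does not involve the network. Together with (15), it gives
$$|z^{(l)}(t)+L'q(t)|\le c(\theta R+M_\theta\Delta)e^{-\beta t}. \tag{18}$$

Assume $2\theta<\tau_d$, and let $\chi$ be the indicator function of $\bigcup_l[s_l,s_l+2\theta]$. There are two cases.

- If $\chi(t)=0$, then (18) holds for both windows with $L'=L(t)$. Since $\operatorname{mm}$ is Lipschitz and $\operatorname{mm}(a,a)=a$, a bound of the same form holds for $z(t)$.
- If $\chi(t)=1$, then $[t-2\theta,t]$ contains only one switching time. Thus (18) holds for at least one window, with some $L'$. By (4), $|z(t)|\le|z^{(l)}(t)|$ for that window. Also, $|L'q(t)|$ and $|L(t)q(t)|$ are at most $cQe^{-\beta t}$.

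In both cases,
$$|z(t)+L(t)q(t)|\le c\big(\chi(t)Q+\theta R+M_\theta\Delta\big)e^{-\beta t}. \tag{19}$$
In particular,
$$Z\le c(Q+\theta R+M_\theta\Delta). \tag{20}$$

*Step 4: The network factor.* For each chain, the first equation in (7) reads
$$\sigma q=-gL(t)q+g\big(z+L(t)q+\theta h\big)+\tilde v . \tag{21}$$
Its unforced transition matrix is $e^{\lambda(t-s)}\Phi_g(t,s)$. Assume also $\theta\le\mu$, so that $\beta\le\mu g/2$.

The intervals on which $\chi=1$ have length $2\theta$ and start at least $\tau_d$ apart. Counting them backwards from $t$ gives
$$g\int_0^te^{-\mu g(t-s)/2}\chi(s)\,ds\le2\theta g\Big(1+\sum_{l\ge0}e^{-\mu gl\tau_d/2}\Big)\le4\theta\Big(1+\frac1{\mu\tau_d}\Big).$$
Without the factor $\chi$, the left-hand side is at most $2/\mu$. Applying variation of constants to (21), with Lemma 1, (14) and (19), we obtain
$$Q\le c(\theta R+M_\theta\Delta).$$

Combining this with (20) gives
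$$R\le c_1(\theta R+M_\theta\Delta),$$
where $c_1$ is independent of $\theta$ and $\kappa$. Choose
$$\bar\theta=\min\Big\{\frac12,\ \frac{\tau_d}{3},\ \mu,\ \frac1{2c_1}\Big\}.$$
For $\theta\le\bar\theta$ it follows that
$$R\le2c_1M_\theta\Delta\le\theta^{-1}M_\theta\Delta,$$
and the last constant no longer depends on the network.

Finally, $x=\xi-\eta$. By (12), (16) and the bound on $\xi^s$, we have $[x]\le M_\theta(R+\Delta)$, and hence $[x]\le M_\theta\Delta$. Taking $\Gamma(\theta)$ to be the largest of this constant, the constant in i), and $1$ completes the proof. ∎
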